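\documentclass[11pt,a4paper,twoside]{amsart}

\usepackage{amssymb}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{propo}[theo]{\bf Proposition}
\newtheorem{lemma}[theo]{\bf Lemma}
\newtheorem{defi}[theo]{\bf Definition}

\DeclareMathOperator{\fb}{fb}
\DeclareMathOperator{\hs}{hs}
\DeclareMathOperator{\vs}{vs}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of Sj\"ostrand's theorem]
{A short proof of Sj\"ostrand's theorem on sign-imbalance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\em sign-imbalance} of a partition shape is the number of even
standard Young tableaux on it minus the number of odd ones. Sharpening a
conjecture of Stanley, Sj\"ostrand showed that the imbalances cancel
among the shapes that share a non-empty fourling body, a size and two
domino statistics.

We give a short proof of the full theorem that needs no insertion
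algorithm. The shapes are sorted by their number of rows of odd length,
and two recurrences, both obtained by deleting the largest entry of a
tableau, reduce the sum to the empty shape.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
The rows of a standard Young tableau, written one after another, form a
permutation, so a tableau is either even or odd. Stanley~\cite{stanley}
conjectured the following, and Lam~\cite{lam} and
Sj\"ostrand~\cite{sjostrand} proved it.

{\em Among the standard Young tableaux with $n$ squares, the even ones
outnumber the odd ones by $2^{\lfloor n/2\rfloor}$.}

For $n=5$ the surplus is distributed over the shapes like this:
$$
\begin{array}{ccccc|cc}
(5)&(4,1)&(3,1,1)&(2,1,1,1)&(1,1,1,1,1)&(3,2)&(2,2,1)\\ \hline
1&0&2&0&1&1&-1
\end{array}
$$
The five hooks supply the whole total of $4$, while the two shapes built
around a $2\times2$ block cancel each other. The main theorem
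of~\cite{sjostrand} (theorem~\ref{theo:main} below) describes this
cancellation in general. Its proof follows signs through the
Robinson-Schensted correspondence and through conjugation of shapes.

We will prove the theorem from the definitions, with neither of these
tools. The idea is to look at shapes whose rows all have even length.
For them the relevant signs are all positive, and the sum we are
interested in turns out not to depend on the number of squares.

\section{Preliminaries}
\noindent
An {\bf $n$-shape} is a partition $\lambda=(\lambda_1,\lambda_2,\ldots)$
of $n$, written $\lambda\vdash n$ and padded with infinitely many zeros.
We identify it with the set of squares $(r,c)$ with
$1\leq c\leq\lambda_r$. A row is {\bf odd} if its length is odd, and a
shape without odd rows is an {\bf even shape}. We write $\lambda\pm e_r$
for the sequence with $\lambda_r$ replaced by $\lambda_r\pm1$, and we put
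$$\lambda_{>r}=\lambda_{r+1}+\lambda_{r+2}+\cdots,\qquad
\lambda_{\geq r}=\lambda_r+\lambda_{>r}.$$
In the {\bf chess colouring}, $(r,c)$ is white when $r+c$ is odd and
black otherwise.

The following terms come from~\cite{sjostrand}. A {\bf domino} is a pair
of adjacent squares and a {\bf fourling} is a $2\times2$ block. The
largest numbers of disjoint vertical dominoes, horizontal dominoes and
fourlings in $\lambda$ are called $v(\lambda)$, $h(\lambda)$ and
$d(\lambda)$. They count the squares $(r,c)$ of $\lambda$ with $r$ even,
with $c$ even, and with both even, respectively. Hence
\begin{equation}\label{eq:white}
\mbox{$\lambda$ has $v(\lambda)+h(\lambda)-2d(\lambda)$ white squares.}
\end{equation}

A {\bf fourling shape} is a shape tiled by fourlings, that is, one of the
form $(2a_1,2a_1,2a_2,2a_2,\ldots)$. The largest fourling shape inside
$\lambda$ is the {\bf fourling body} $\fb(\lambda)$. It is the union of
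the $d(\lambda)$ fourlings whose lower right corners are the squares
$(2i,2j)$ of $\lambda$. In particular, {\em deleting a white square, or
the last square of an odd row, does not change the fourling body.}

The rest of $\lambda$ is the {\bf strip}, and $\vs(\lambda)$ and
$\hs(\lambda)$ are the largest numbers of disjoint vertical and
horizontal dominoes in it. All rows and columns of the body have even
length, so
\begin{equation}\label{eq:strip}
\vs(\lambda)=v(\lambda)-2d(\lambda),\qquad
\hs(\lambda)=h(\lambda)-2d(\lambda).
\end{equation}

A {\bf standard Young tableau (SYT)} on an $n$-shape is a filling of its
squares with $1,\ldots,n$ that increases along rows and down columns. Its
{\bf sign} is that of the permutation obtained by concatenating its rows,
top row first.
\begin{defi}
The {\bf sign-imbalance} of $\lambda$ is $I_\lambda=\sum_T\sgn(T)$, summed
over all SYTs $T$ on $\lambda$. In particular $I_\emptyset=1$.
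\end{defi}
\noindent
If the largest entry of an SYT is in row $r$, it takes part in exactly
$\lambda_{>r}$ inversions. Deleting it gives, for
$\lambda\neq\emptyset$, the standard recurrence
\begin{equation}\label{eq:delete}
I_\lambda=\sum_r(-1)^{\lambda_{>r}}I_{\lambda-e_r},
\end{equation}
where $r$ ranges over the rows for which $\lambda-e_r$ is a shape.

\section{Sj\"ostrand's theorem and our results}
\noindent
Our goal is a new proof of the following
result~\cite[theorem~3.3]{sjostrand}.
\begin{theo}[Sj\"ostrand]\label{theo:main}
Let $D$ be a non-empty fourling shape and let $s,a,b\geq0$ be integers.
Then
$$\sum I_\lambda=0,$$
where $\lambda$ ranges over the shapes that have $s$ strip squares and
satisfy $\fb(\lambda)=D$, $\hs(\lambda)=a$ and $\vs(\lambda)=b$.
\end{theo}
\noindent
Our argument covers the empty body too, so it also yields the weighted
form of Stanley's conjecture~\cite[conjecture~3.3(a)]{stanley}.
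\begin{theo}[Lam, Sj\"ostrand]\label{theo:weighted}
For $n\geq0$,
$$\sum_{\lambda\vdash n}q^{v(\lambda)}t^{d(\lambda)}x^{h(\lambda)}
I_\lambda=(q+x)^{\lfloor n/2\rfloor}.$$
\end{theo}
\noindent
Lam~\cite{lam} proved this by domino insertion, and Kim~\cite{kim}
extended that method to skew shapes. Lam~\cite{lamsigned} also derived the
case $q=t=x=1$ from signed up and down operators. These arguments do not
keep track of the fourling body, and the only earlier proof of
theorem~\ref{theo:main} that we know of is the original one.

We will work with the following sums.
\begin{defi}
For a fourling shape $D$ and integers $j,k\geq0$, let $S_D(j,k)$ be the
sum of $I_\lambda$ over all shapes with $\fb(\lambda)=D$, $h(\lambda)=j$
and exactly $k$ odd rows. These shapes have $2j+k$ squares.
\end{defi}
\noindent
They obey two recurrences, which together determine them.
\begin{propo}\label{propo:step}
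$S_D(j+1,0)=S_D(j,1)$.
\end{propo}
\begin{propo}\label{propo:odd}
$\displaystyle S_D(j,k)=\binom{j+\lfloor k/2\rfloor}{j}S_D(j,0)$.
\end{propo}

Proposition~\ref{propo:step} is the new ingredient. Sj\"ostrand takes the
strip apart in two stages, first horizontally and then vertically. This
requires a formula for the effect of conjugation on $I_\lambda$ and a
separate proof that $I_D=0$
\cite[proposition~6.6 and lemma~6.5]{sjostrand}. With
proposition~\ref{propo:step} the second stage and both of these results
become unnecessary.

Proposition~\ref{propo:odd} is a conjugate form of his first
stage~\cite[proposition~6.4]{sjostrand}. There it rests on four lemmas,
about bumping paths, the sign of an insertion, an insertion bijection and
a signed count of words \cite[lemmas~5.1, 5.2, 6.2 and~6.3]{sjostrand}.
We replace them by one lemma about adding a square and removing a square.

As a by-product we get his sharpening of Stanley's second conjecture
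\cite[theorem~3.4]{sjostrand}.
\begin{theo}[Sj\"ostrand]\label{theo:squares}
For every fourling shape $D$ and every even $n\geq2$,
$$\sum_{\lambda\vdash n,\ \fb(\lambda)=D}(-1)^{v(\lambda)}I_\lambda^2=0.$$
\end{theo}

Sections~\ref{sec:chess} and~\ref{sec:operators} prove one proposition
each and are independent of each other. The three theorems are deduced in
section~\ref{sec:proofs}. No result from the literature is used in the
proofs.

\section{The chess colouring and proposition~\ref{propo:step}}
\label{sec:chess}
\noindent
We need one known fact \cite[proposition~4.2]{sjostrand}, which we prove
by the usual swapping involution (see~\cite{stanley} and~\cite{white}).
\begin{lemma}\label{lemma:colour}
An $n$-shape $\lambda$ with $I_\lambda\neq0$ has exactly
$\lfloor n/2\rfloor$ white squares.
\end{lemma}
\begin{proof}
Form the pairs $\{n,n-1\},\{n-2,n-3\},\ldots$ For odd $n$ this leaves out
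the entry $1$, whose square is black. On the SYTs where some pair
occupies two squares of the same colour, swap the first such pair. Its
entries are consecutive and their squares are not adjacent, so the result
is an SYT, and we have a sign-reversing involution. If $I_\lambda\neq0$
there is therefore an SYT in which every pair occupies exactly one white
square.
\end{proof}

\begin{proof}[\bf Proof of proposition~\ref{propo:step}]
Let $\mu$ be a shape with exactly one odd row. The row above it, if any,
has even length and is thus strictly longer. So we can add a square to
the odd row and get an even shape $\mu^+$. Conversely, every shape $\mu$
obtained by deleting a square from an even shape $\lambda$ has one odd row
and satisfies $\mu^+=\lambda$. For an even shape all signs
in~\eqref{eq:delete} are positive, so
$$S_D(j+1,0)=\sum I_\mu,$$
summed over the $(2j+1)$-shapes $\mu$ with one odd row and
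$\fb(\mu^+)=D$.

It remains to see that $\fb(\mu^+)=\fb(\mu)$ whenever $I_\mu\neq0$. Such a
$\mu$ has $j$ white squares by lemma~\ref{lemma:colour}, while $\mu^+$ is
tiled by dominoes and has $j+1$. The added square is white, so the body is
unchanged.
\end{proof}

\section{Signed operators and proposition~\ref{propo:odd}}
\label{sec:operators}
\noindent
Consider the rational vector space with one basis vector $[\lambda]$ for
each shape, and put $[\alpha]=0$ if the sequence $\alpha$ is not a shape.
Let $I$ be the linear function with $I[\lambda]=I_\lambda$.
\begin{defi}
Define linear operators $\partial$, $u_r$ and $p_r$, for $r\geq1$, by
\begin{gather*}
\partial[\lambda]=\sum_{i\geq1}(-1)^{\lambda_{>i}}[\lambda-e_i],\qquad
u_r[\lambda]=(-1)^{\lambda_{\geq r}}[\lambda+e_r],\\
p_r[\lambda]=\begin{cases}
(-1)^{\lambda_r}[\lambda]&\mbox{if $r>1$ and $\lambda_{r-1}=\lambda_r$,}\\
0&\mbox{otherwise.}\end{cases}
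\end{gather*}
Let $E_0=1$ and
$E_k=\sum_{r_1<\cdots<r_k}u_{r_k}\cdots u_{r_1}$ for $k\geq1$.
\end{defi}
\noindent
Thus $E_k$ lengthens $k$ different rows, working from the top down. On an
$m$-shape only the terms with $r_k\leq m+k$ can be non-zero.
Equation~\eqref{eq:delete} says that $I\partial[\lambda]=I[\lambda]$ for
$\lambda\neq\emptyset$.

\begin{lemma}\label{lemma:local}
For all $r\geq1$,
$$(\partial-p_{r+1})(1+u_r)=(1-u_r)(\partial-p_r).$$
\end{lemma}
\begin{proof}
We have $u_rp_r=0$, since a row as long as the one above it cannot be
lengthened, and $p_{r+1}u_r=0$, since a lengthened row is longer than the
one below it. So the claim is that
$$\partial u_r+u_r\partial=p_{r+1}-p_r.$$
Apply the left side to $[\lambda]$ and look at the two terms in which
$\partial$ shortens row $i$.

If $i\neq r$, both are multiples of $[\nu]$, where
$\nu=\lambda+e_r-e_i$. When $\nu$ is a shape, so are
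$\lambda+e_r=\lambda\cup\nu$ and $\lambda-e_i=\lambda\cap\nu$, and both
terms are present. Their signs have the exponents
$\lambda_{\geq r}+(\lambda+e_r)_{>i}$ and
$\lambda_{>i}+(\lambda-e_i)_{\geq r}$. These differ by one, whether $i<r$
or $i>r$, so the terms cancel.

If $i=r$, the term from $\partial u_r$ is $(-1)^{\lambda_r}[\lambda]$ when
row $r$ can be lengthened, and zero otherwise. The term from
$u_r\partial$ is $-(-1)^{\lambda_r}[\lambda]$ when row $r$ can be
shortened, and zero otherwise. In all cases they equal
$$(-1)^{\lambda_r}[\lambda]-p_r[\lambda]\qquad\mbox{and}\qquad
-(-1)^{\lambda_r}[\lambda]+p_{r+1}[\lambda],$$
and their sum is $(p_{r+1}-p_r)[\lambda]$.
\end{proof}

\begin{propo}\label{propo:pieri}
For every $m$-shape $\lambda$ and every $k\geq0$ we have
$IE_k[\lambda]=C(m,k)I_\lambda$, where
$$C(m,k)=\begin{cases}0&\mbox{if $m$ and $k$ are both odd,}\\
\binom{\lfloor m/2\rfloor+\lfloor k/2\rfloor}{\lfloor m/2\rfloor}
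&\mbox{otherwise.}\end{cases}$$
\end{propo}
\begin{proof}
We use induction on $N=m+k$. The case $k=0$ is trivial, and for $m=0$ we
have $E_k[\emptyset]=[(1^k)]$, a column with imbalance $1$. Let
$m,k\geq1$. Since $p_1=0$, applying lemma~\ref{lemma:local} for
$r=N,\ldots,1$ gives
$$(\partial-p_{N+1})(1+u_N)\cdots(1+u_1)=(1-u_N)\cdots(1-u_1)\,\partial.$$
Let both sides act on $[\lambda]$ and keep only the $(N-1)$-shapes. Their
rows $N$ and $N+1$ are empty, so $p_{N+1}$ fixes them, and we get
\begin{equation}\label{eq:commute}
\partial E_k[\lambda]-E_{k-1}[\lambda]=(-1)^kE_k\partial[\lambda].
\end{equation}
Now apply $I$. By~\eqref{eq:delete} and the induction hypothesis,
$$IE_k[\lambda]=\bigl(C(m,k-1)+(-1)^kC(m-1,k)\bigr)I_\lambda.$$
The factor in parentheses is $C(m,k)$. If $m$ and $k$ are both even this
is Pascal's rule, and if both are odd its two terms cancel. Otherwise one
term is zero and the other is $C(m,k)$.
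\end{proof}

\begin{proof}[\bf Proof of proposition~\ref{propo:odd}]
Given a shape $\mu$, delete the last square of every odd row. The result
is an even shape $\bar\mu$ with $\fb(\bar\mu)=\fb(\mu)$ and
$h(\bar\mu)=h(\mu)$.

Fix an even $2j$-shape $\lambda$. The shapes $\mu$ with $k$ odd rows and
$\bar\mu=\lambda$ are the shapes of the form
$\lambda+e_{r_1}+\cdots+e_{r_k}$ with $r_1<\cdots<r_k$. If we add these
squares from the top down, every intermediate sequence
$(\mu_1,\ldots,\mu_r,\lambda_{r+1},\ldots)$ is a shape. Moreover, each
$u_r$ acts while the rows $r,r+1,\ldots$ still have even length, so its
sign is positive. Hence $E_k[\lambda]$ is simply the sum of these
$[\mu]$, and by proposition~\ref{propo:pieri} their imbalances satisfy
\begin{equation}\label{eq:fibre}
\sum_\mu I_\mu=\binom{j+\lfloor k/2\rfloor}{j}I_\lambda.
\end{equation}
Sum this over all even $2j$-shapes $\lambda$ with body $D$.
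\end{proof}

\vspace{2mm}
\paragraph{\bf Remark.}
The method of this section has several sources. Without signs, the $u_r$
are Fomin's Schur operators, and commuting their ordered products with
down operators is his technique~\cite{fomin}. Up to sign conventions, the
case $k=1$ of~\eqref{eq:commute} is Lam's relation $UD+DU=1$
\cite[theorem~4.1]{lamsigned}, which has a forerunner in~\cite{stanley}.
With $\lambda_{>r}$ in place of $\lambda_{\geq r}$, the operator $E_k$ is
the odd Pieri rule of Ellis, Khovanov and Lauda~\cite{ekl} (see
also~\cite[proposition~3.6]{ellis}). Correction terms that telescope
like the $p_r$ are a familiar device for transfer
matrices~\cite{sutherland}.
\vspace{2mm}

\section{The proofs of theorems~\ref{theo:main},
\ref{theo:weighted} and~\ref{theo:squares}}
\label{sec:proofs}
\noindent
Proposition~\ref{propo:step} and the case $k=1$ of
proposition~\ref{propo:odd} give
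$$S_D(j+1,0)=S_D(j,1)=S_D(j,0),$$
so $S_D(j,0)=S_D(0,0)$ for all $j$. Only the empty shape can contribute to
$S_D(0,0)$. By proposition~\ref{propo:odd} we conclude that
\begin{equation}\label{eq:value}
S_D(j,k)=\begin{cases}
\binom{j+\lfloor k/2\rfloor}{j}&\mbox{if $D=\emptyset$,}\\
0&\mbox{otherwise.}\end{cases}
\end{equation}

\begin{proof}[\bf Proof of theorem~\ref{theo:main}]
A shape $\lambda$ with body $D$ and $s$ strip squares has $4d(D)+s$
squares. By~\eqref{eq:white} and~\eqref{eq:strip}, exactly
$2d(D)+\hs(\lambda)+\vs(\lambda)$ of them are white. So by
lemma~\ref{lemma:colour} we have $I_\lambda=0$ unless
$\hs(\lambda)+\vs(\lambda)=\lfloor s/2\rfloor$.

If $a+b\neq\lfloor s/2\rfloor$, every term of the sum is therefore zero.
If $a+b=\lfloor s/2\rfloor$, dropping the condition $\vs(\lambda)=b$ adds
only zero terms. The sum then becomes $S_D(2d(D)+a,\,s-2a)$, which
vanishes by~\eqref{eq:value}.
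\end{proof}

Figure~\ref{fig:example} shows the argument at work.
\begin{figure}[ht]
$$
\begin{array}{c|c|c}
(j,k)&\mbox{shapes}&S_D(j,k)\\ \hline
(5,2)&75,\ 741,\ 651,\ 6411&5+0+5+2\\
     &552,\ 543,\ 5421,\ 4431,\ 44211&{}+2+0-5-2-7\\ \hline
(5,0)&64,\ 442&2-2\\
(4,1)&54,\ 441&2-2\\
(4,0)&44&0\\
(3,1)&\mbox{none}&0
\end{array}
$$
\caption{The example $D=(4,4)$, $s=4$, $a=b=1$ of
\cite[figure~2]{sjostrand}, with shapes written without commas. The first
two lines have the sums $6I_{64}=12$ and $6I_{442}=-12$. The recurrences
then lead down to an empty sum.}
\label{fig:example}
\end{figure}

\begin{proof}[\bf Proof of theorem~\ref{theo:weighted}]
Put $\ell=\lfloor n/2\rfloor$. By lemma~\ref{lemma:colour}
and~\eqref{eq:white}, every non-zero term has
$v(\lambda)=\ell+2d(\lambda)-h(\lambda)$. By~\eqref{eq:value} the sum is
\[
\sum_D\sum_{j=0}^{\ell}q^{\ell+2d(D)-j}t^{d(D)}x^jS_D(j,n-2j)
=\sum_{j=0}^{\ell}\binom{\ell}{j}q^{\ell-j}x^j=(q+x)^\ell.\qedhere
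\]
\end{proof}

The last proof is Lam's argument~\cite[theorem~3.2]{lamsigned}, confined
to a single body by Sj\"ostrand's observation that white squares do not
affect the body.
\begin{proof}[\bf Proof of theorem~\ref{theo:squares}]
By lemma~\ref{lemma:colour} and~\eqref{eq:white}, the non-zero terms have
$v(\lambda)\equiv h(\lambda)+n/2\pmod2$, so we may replace $v$ by $h$.
Expand one factor $I_\lambda$ by~\eqref{eq:delete} and write
$\mu=\lambda-e_r$. If $I_\lambda I_\mu\neq0$, the deleted square is white
by lemma~\ref{lemma:colour}, so $\fb(\mu)=\fb(\lambda)$. Also
$h(\lambda)+\lambda_{>r}\equiv h(\mu)+\mu_{\geq r}\pmod2$. Hence
$$\sum_{\substack{\lambda\vdash n\\ \fb(\lambda)=D}}
(-1)^{h(\lambda)}I_\lambda^2
=\sum_{\substack{\mu\vdash n-1\\ \fb(\mu)=D}}
(-1)^{h(\mu)}I_\mu\cdot IE_1[\mu].$$
This vanishes by proposition~\ref{propo:pieri}, since $C(n-1,1)=0$.
\end{proof}

\section{Possible generalizations}
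\noindent
The proof suggests some questions that we leave open.
\begin{itemize}
\item Sj\"ostrand~\cite{sjostrand} asks for the smallest classes of shapes
whose imbalances cancel. By~\eqref{eq:fibre}, any such class of even
$2j$-shapes gives one of $(2j+k)$-shapes for every $k$. Which classes of
even shapes cancel?
\item Theorem~\ref{theo:main} implies that there is a sign-reversing
involution on the SYTs of non-hook shape that preserves the size, the
body, $h$ and $v$. Does one have a simple direct description?
\item Equation~\eqref{eq:commute} does not involve $I$, so it applies
equally to tableaux grown from a non-empty inner shape. Can it be used to
refine Kim's skew formulas~\cite{kim} by the fourling body?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ellis}
A.~P.~Ellis, {\em The odd Littlewood-Richardson rule}, arXiv:1111.3932.

\bibitem{ekl}
A.~P.~Ellis, M.~Khovanov and A.~D.~Lauda,
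{\em The odd nilHecke algebra and its diagrammatics}, arXiv:1111.1320.

\bibitem{fomin}
S.~Fomin, {\em Schur operators and Knuth correspondences},
J. Combin. Theory Ser. A {\bf 72} (1995), 277--292.

\bibitem{kim}
J.~S.~Kim, {\em Skew domino Schensted correspondence and sign-imbalance},
arXiv:0711.1035.

\bibitem{lam}
T.~Lam, {\em Growth diagrams, domino insertion and sign-imbalance},
J. Combin. Theory Ser. A {\bf 107} (2004), 87--115; arXiv:math/0308265.

\bibitem{lamsigned}
T.~Lam, {\em Signed differential posets and sign-imbalance},
J. Combin. Theory Ser. A {\bf 115} (2008), 466--484; arXiv:math/0611296.

\bibitem{sjostrand}
J.~Sj\"ostrand, {\em On the sign-imbalance of partition shapes},
J. Combin. Theory Ser. A {\bf 111} (2005), 190--203; arXiv:math/0309231.
Numbering refers to the version of 17 November 2004.

\bibitem{stanley}
R.~P.~Stanley, {\em Some remarks on sign-balanced and maj-balanced
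posets}, Adv. in Appl. Math. {\bf 34} (2005), 880--902;
arXiv:math/0211113.

\bibitem{sutherland}
B.~Sutherland, {\em Two-dimensional hydrogen bonded crystals without the
ice rule}, J. Math. Phys. {\bf 11} (1970), 3183--3186.

\bibitem{white}
D.~E.~White, {\em Sign-balanced posets},
J. Combin. Theory Ser. A {\bf 95} (2001), 1--38.

\end{thebibliography}

\end{document}
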